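\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\kk{\Bbbk}
\def\Kl{\mathbf K}
\def\Ll{\mathbf L}
\def\BB{\mathbf B}
\def\HH{\mathcal H}
\def\II{\mathcal I}
\def\VV{\mathcal V}
\def\ext{{\textstyle\bigwedge}}
\def\pair#1{\langle#1\rangle}
\let\phi\varphi
\let\emptyset\varnothing
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
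\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Cohomology of toric varieties: naturality and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Franz and Fu, the cohomology ring of a smooth toric variety
  is naturally isomorphic to a torsion product once \(2\) is inverted.
  We extend this to singular toric varieties and find the exact condition
  on the coefficients: for singularities of depth at most~\(d\),
  a natural isomorphism exists if and only if \((d+2)!\) is invertible.
  In particular, the prime~\(2\) cannot be avoided in the smooth case, even additively.
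  For smooth varieties and arbitrary coefficients we express the induced maps
  by an exponential, which corrects a formula of Franz and Fu.
\end{abstract}

\maketitle

\section{Introduction}

We want to know when the cohomology rings of complex toric varieties, together with
the maps induced by toric morphisms, are given by the linear algebra of their fans.
The varieties may be singular and non-compact, and the coefficients
may lie in any commutative ring~\(\kk\).
A toric morphism~\(\phi\colon X_{\Sigma'}\to X_{\Sigma}\) comes from
a map of lattices~\(A\colon N'\to N\) that sends every cone of~\(\Sigma'\) into a cone of~\(\Sigma\).
The simplest examples are the power maps~\(\phi_{r}\), where \(A\) is multiplication by~\(r\ge1\).

Let \(M\) be the dual of~\(N\). We write \(V\) for the set of rays of~\(\Sigma\)
and \(x_{v}\in N\) for the primitive vector on~\(v\in V\).
If \(X_{\Sigma}\) is smooth, then the Stanley--Reisner algebra~\(\kk[\Sigma]\)
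is a module over~\(R=\Sym(M)\otimes\kk\), and \(\Tor_{R}(\kk,\kk[\Sigma])\)
is the cohomology of the Koszul complex
\begin{equation}
  \Kl_{\Sigma}=\ext M\otimes\kk[\Sigma],
  \qquad
  d=-\sum_{v\in V}\iota(x_{v})\otimes t_{v}.
\end{equation}
Contractions are normalized by \(\pair{\iota(z)\,\alpha,x}=\pair{\alpha,z\wedge x}\).
Franz showed that this torsion product is additively isomorphic
to~\(H^{*}(X_{\Sigma};\kk)\) \cite{Franz:2006}, and he determined the cup product~\cite{Franz:torprod}.
Our starting point is the following result~\cite[Thm.~1.2]{FranzFu}.

\begin{theorem}[Franz--Fu]
  \label{thm:FF}
  Let \(\kk\) be a principal ideal domain containing~\(1/2\).
  For smooth toric varieties one has an isomorphism of graded algebras
  \(H^{*}(X_{\Sigma};\kk)\cong\Tor_{R}(\kk,\kk[\Sigma])\)
  that commutes with all toric morphisms.
\end{theorem}

For an arbitrary fan, the torsion product is to be replaced by
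\begin{equation}
  \HH^{*}(\Sigma;\kk)=\bigoplus_{a,q}H^{a}\bigl(\Sigma;\ext^{q}(M\cap\sigma^{\perp})\otimes\kk\bigr).
\end{equation}
Here \(H^{a}(\Sigma;-)\) is the \(a\)-th derived limit over the cones~\(\sigma\in\Sigma\),
and the summand displayed has degree~\(a+q\). This graded algebra
is functorial for toric morphisms, with \(\phi_{r}\) acting by~\(r^{q}\).
It agrees with the torsion product for smooth~\(X_{\Sigma}\), see Lemma~\ref{thm:tor}.
In characteristic zero it is known to compute \(H^{*}(X_{\Sigma})\),
see~\cite{Danilov}, \cite{Totaro} and~\cite{Solomadin}.
Weber~\cite{Weber} obtained a related additive formula for Borel--Moore homology
after inverting the primes up to about half the dimension of~\(X_{\Sigma}\).

Theorem~\ref{thm:FF} does not involve the dimension, and neither will our extension.
Call a ray~\(v\) of a cone~\(\sigma\) \emph{split} if some element of~\(M\)
takes the value~\(1\) on~\(x_{v}\) and vanishes on the other rays of~\(\sigma\).
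Such a ray only contributes a factor~\(\C\) to the affine chart~\(X_{\sigma}\).
A non-zero cone without split rays is \emph{essential}.
The \emph{depth} of~\(\Sigma\) or~\(X_{\Sigma}\) is the largest~\(d\) for which \(\Sigma\) contains
a chain~\(\sigma_{1}<\dots<\sigma_{d}\) of essential cones.
It measures how often the type of singularity can change under specialization.
Depth~\(0\) means smooth, and a variety whose singular locus has dimension~\(s\)
has depth at most~\(s+1\).

\begin{theorem}
  \label{thm:intro:main}
  The following are equivalent for any~\(d\ge0\) and any commutative ring~\(\kk\).
  \begin{enumroman}
  \item \label{it:inv} The number~\((d+2)!\) is invertible in~\(\kk\).
  \item \label{it:nat} For the toric varieties of depth at most~\(d\) there are isomorphisms
    of graded \(\kk\)-algebras
    \begin{equation*}
      \tilde\Psi_{\Sigma}\colon H^{*}(X_{\Sigma};\kk)\to\HH^{*}(\Sigma;\kk)
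    \end{equation*}
    that commute with all toric morphisms between these varieties.
  \item \label{it:power} For each toric variety of depth at most~\(d\) there is an isomorphism
    of \(\kk\)-modules \(H^{*}(X_{\Sigma};\kk)\cong\HH^{*}(\Sigma;\kk)\) that commutes with its power maps.
  \end{enumroman}
\end{theorem}

The case~\(d=0\) is Theorem~\ref{thm:FF}, for all commutative rings,
together with a converse: unless \(2\) is invertible,
no choice of isomorphisms can be natural, even if products are ignored.
The case~\(d=1\) shows that inverting~\(6\) suffices for isolated singularities in any dimension.
On the category of all toric varieties, a natural isomorphism exists
precisely if \(\kk\) is a \(\Q\)-algebra.
If \(p=d+2\) is prime, then additive isomorphisms over~\(\Z_{(p)}\) still exist in depth~\(d\),
see Remark~\ref{rem:variants}. What breaks down at this prime is therefore naturality itself.

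For smooth varieties and general~\(\kk\) the induced maps must hence be deformed.
To say how, we choose for each smooth fan an ordering of~\(V\) and an ordered basis~\((e_{i})\) of~\(N\).
For~\(x=\sum_{i}x^{i}e_{i}\) we set \(\omega(x)=\sum_{i<j}x^{i}x^{j}\,e_{i}\wedge e_{j}\).
Given \(\phi\) as above and a ray~\(v'\in V'\), we write
\(A\,x_{v'}=\sum_{v}a_{v}^{v'}x_{v}\), using only the rays of the smallest cone containing this vector.
Then \(\tilde\phi^{*}(t_{v})=\sum_{v'}a_{v}^{v'}t_{v'}\) defines
the usual map~\(\kk[\Sigma]\to\kk[\Sigma']\). The expression
\begin{equation}
  \label{eq:kappa}
  \begin{split}
  \kappa_{v'}=\frac12\Bigl(A\,\omega'(x_{v'})&+\sum_{i}x_{v'}^{i}\,\omega(A\,e'_{i}) \\
  &-\sum_{v}a_{v}^{v'}\omega(x_{v})-\sum_{v<w}a_{v}^{v'}a_{w}^{v'}\,x_{v}\wedge x_{w}\Bigr)
  \end{split}
\end{equation}
turns out to lie in~\(\ext^{2}N\). For~\(\mu\in\N^{V'}\) we put
\(\kappa^{[\mu]}=\prod_{v'}\kappa_{v'}^{\mu_{v'}}/\mu_{v'}!\in\ext N\).

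\begin{theorem}
  \label{thm:intro:smooth}
  For smooth toric varieties and any commutative ring~\(\kk\) there are isomorphisms
  of graded \(\kk\)-modules \(\Psi_{\Sigma}\colon H^{*}(X_{\Sigma};\kk)\to\Tor_{R}(\kk,\kk[\Sigma])\)
  under which, for every toric morphism~\(\phi\), the map~\(\phi^{*}\) is induced by
  \begin{equation*}
    \Kl_{\Sigma}\to\Kl_{\Sigma'},
    \qquad
    \alpha\otimes g\mapsto\sum_{\mu\in\N^{V'}}(-1)^{|\mu|}\,
    A^{*}\bigl(\iota(\kappa^{[\mu]})\,\alpha\bigr)\otimes t^{\mu}\,\tilde\phi^{*}(g).
  \end{equation*}
\end{theorem}

The deformation is thus the exponential of~\(-\sum_{v'}\iota(\kappa_{v'})\otimes t_{v'}\).
The corresponding formula in~\cite[Thm.~1.4]{FranzFu} is of first order
in its twisting terms~\(\hat q_{ij}\). We will see in Example~\ref{ex:correction}
that it is not compatible with composition and hence cannot hold as stated.
Our proofs are independent of~\cite{FranzFu}.

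Our method is to split the chains on a diagram of tori in degree~\(1\)
and to extend the splitting multiplicatively. This strategy is familiar from
Deligne--Illusie~\cite{DeligneIllusie}, and the obstruction we meet in degree~\(p\)
is reminiscent of Petrov's work~\cite{Petrov}. Gorinov--Zakharov~\cite{GorinovZakharov}
study the dual binomial model for arrangements of subtori and obtain an additive
splitting when the diagram of lattices lifts to free groups.
Power maps were used to separate weights in~\cite{Totaro} and~\cite{Weber}.

Sections~\ref{sec:diagrams} and~\ref{sec:tori} contain the homological algebra we need,
and in Section~\ref{sec:fans} we relate the depth of a fan to the length of a resolution.
Our technical main result is Theorem~\ref{thm:main}.
In Section~\ref{sec:applications} we derive from it the implication \ref{it:inv}\(\Rightarrow\)\ref{it:nat}
as well as Theorem~\ref{thm:intro:smooth}. The implication \ref{it:nat}\(\Rightarrow\)\ref{it:power}
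is trivial, and \ref{it:power}\(\Rightarrow\)\ref{it:inv} is proved in Section~\ref{sec:power}.

\section{Diagrams and bar constructions}
\label{sec:diagrams}

Let \(\Lambda\) be a subring of~\(\Q\). Our chain complexes are bounded below and consist
of torsion-free \(\Lambda\)-modules. Lattices are tacitly tensored with~\(\Lambda\) where necessary.
The shift~\(F[k]\) raises degrees by~\(k\). We call \(F\) \emph{\(k\)-connective}
if its homology vanishes in degrees below~\(k\).

We identify a simplicial module with its normalized complex.
Simplicial homotopies then correspond to chain homotopies.
The symmetric algebra~\(\Sym P\) of a simplicial module is formed in each simplicial degree.
Any map~\(\lambda\colon P\to C\) to a simplicial commutative algebra extends
to an algebra map~\(\bar\lambda\colon\Sym P\to C\). Since a simplicial homotopy extends
in the same way, \emph{homotopic maps have homotopic extensions}.
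The normalized complex of~\(C\) is a graded commutative dga under the shuffle product.
For an element~\(c\) of positive even degree, \(c^{j}\) is divisible by~\(j!\),
because the symmetric group permutes the shuffles freely without changing the summands.
We write \(c^{[j]}=c^{j}/j!\).

A \emph{diagram} is a covariant functor on a finite poset~\(I\).
All of the above applies to diagrams. For~\(i\in I\) and a module~\(W\),
let \(W_{\ge i}\) be the diagram with value~\(W\) at all~\(j\ge i\) and \(0\) elsewhere.
A direct sum of diagrams~\(\Lambda_{\ge i}\) is called \emph{free}. Free diagrams are projective.

\begin{lemma}
  \label{thm:lift}
  Let \(P\) be a complex of free diagrams that vanishes in degrees above~\(k\).
  \begin{enumroman}
  \item Any chain map from~\(P\) to a \((k+1)\)-connective complex of diagrams is null-homotopic.
  \item If the mapping cone of~\(F\to F'\) is \((k+1)\)-connective, then any chain map~\(P\to F'\)
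    lifts to~\(F\) up to homotopy. It lifts strictly if \(F\to F'\) is also surjective.
  \end{enumroman}
\end{lemma}

\begin{proof}
  In~(i) the homotopy is built degree by degree, with obstructions in the homology
  of the target in degrees at most~\(k\). Part~(ii) follows by applying this to the cone.
  In the surjective case one lifts the homotopy and uses it to correct the lift.
\end{proof}

For a contravariant complex~\(G\) and a covariant complex~\(F\) on~\(I\) we have the two-sided bar construction
\begin{equation}
  \BB(G,I,F)=\bigoplus_{i_{0}<\dots<i_{k}}G(i_{k})\otimes F(i_{0})[k].
\end{equation}
It is exact and preserves quasi-isomorphisms in both arguments, and connectivities add.
If \(F\) consists of free diagrams, then the projection to~\(G\otimes_{I}F\) is a quasi-isomorphism.
We write \(\hocolim F=\BB(\Lambda,I,F)\).
If \(i\) is a maximal element of~\(I\), then
\begin{equation}
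  \label{eq:attach}
  \BB(G,I,F)\bigm/\BB(G,I\setminus i,F)
  =G(i)\otimes\operatorname{cone}\bigl(\hocolim_{j<i}F(j)\to F(i)\bigr).
\end{equation}
A diagonal~\(F\to F\otimes F\) induces one on~\(\hocolim F\) by the Alexander--Whitney formula.
The resulting product in cohomology depends only on the homotopy class of the diagonal.

\section{Tori}
\label{sec:tori}

Let \(N\) be a lattice and \(BN\) its simplicial classifying space.
This is a simplicial abelian group with normalized complex~\(N[1]\).
The group algebra~\(C(N)=\Lambda[BN]\) is the usual bar complex, spanned by the
simplices~\([x_{1}|\dots|x_{q}]\). Let \(J=J(N)\) be its augmentation ideal.
Since \(BN\) is a lattice in each degree, we have
\begin{equation}
  \label{eq:gr}
  J^{q}/J^{q+1}=\Sym^{q}BN.
\end{equation}

Both \(C(N)\) and~\(\Sym BN\) have homology algebra~\(\ext N\),
as they are the bar constructions of a Laurent polynomial ring and a polynomial ring.
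In the second case the shuffle product of elements of degree~\(1\) gives a natural quasi-isomorphism
\begin{equation}
  \label{eq:decalage}
  \ext N\to\Sym BN,
\end{equation}
the d\'ecalage map of Quillen and Illusie~\cite[Sec.~I.4.3]{Illusie}.
It sends \(\ext^{q}N\) to~\(\Sym^{q}BN\). It respects the diagonals
because the shuffle map does and elements of degree~\(1\) are primitive.

\begin{lemma}
  \label{thm:J}
  The inclusion~\(J^{q}\hookrightarrow C(N)\) identifies \(H(J^{q})\) with~\(\ext^{\ge q}N\).
\end{lemma}

\begin{proof}
  This is clear for~\(q=0\). Assume it for some~\(q\). A product~\([x_{1}]\cdots[x_{q}]\)
  lies in~\(J^{q}\) and represents \(x_{1}\wedge\dots\wedge x_{q}\) both in~\(C(N)\) and in~\eqref{eq:gr}.
  Hence \(H(J^{q})\to H(J^{q}/J^{q+1})\) is the projection onto~\(\ext^{q}N\),
  and the long exact sequence gives the claim for~\(q+1\).
\end{proof}

We will use two more natural maps. The first one is
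\begin{equation}
  \vol\colon C_{q}(N)\to\ext^{q}N,
  \qquad
  [x_{1}|\dots|x_{q}]\mapsto x_{1}\wedge\dots\wedge x_{q}.
\end{equation}
It vanishes on boundaries and induces multiplication by~\(q!\) on~\(H_{q}(C(N))=\ext^{q}N\).
The second one exists if \(m!\) is invertible in~\(\Lambda\). It is the truncated logarithm
\begin{equation}
  \log_{m}\colon BN\to J/J^{m+1},
  \qquad
  g\mapsto\sum_{j=1}^{m}\frac{(-1)^{j-1}}{j}\,(g-1)^{j},
\end{equation}
computed in each simplicial degree. It is additive by the functional equation of the logarithm,
and it is a section of the projection to~\(J/J^{2}=BN\).

\section{Fans}
\label{sec:fans}

A \emph{morphism} from a diagram of lattices~\(D'\) on~\(I'\) to a diagram~\(D\) on~\(I\)
consists of an order-preserving map~\(\nu\colon I'\to I\) and a map~\(f\colon D'\to\nu^{*}D\).

For a cone~\(\sigma\), let \(N_{\sigma}\) be the intersection of~\(N\) with the span of~\(\sigma\).
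A fan defines the diagram \(D_{\Sigma}(\sigma)=N/N_{\sigma}\) on the poset~\(\Sigma\).
A toric morphism defines a morphism~\(D_{\Sigma'}\to D_{\Sigma}\), where \(\nu(\sigma')\)
is the smallest cone containing~\(A\,\sigma'\).
For a \(\Lambda\)-algebra~\(\kk\) we have, by definition,
\begin{equation}
  \label{eq:HH}
  \HH^{*}(\Sigma;\kk)=H^{*}\bigl(\hocolim\ext D_{\Sigma};\kk\bigr).
\end{equation}
The next two lemmas are well known, compare~\cite{WZZ}, \cite{Franz:2010} and~\cite{Solomadin}.

\begin{lemma}
  \label{thm:hocolim}
  The singular chains on~\(X_{\Sigma}\) are connected to~\(\hocolim C(D_{\Sigma})\) by
  quasi-isomorphisms that respect the diagonals and commute with toric morphisms.
\end{lemma}

\begin{proof}
  The charts~\(X_{\sigma}\) form an open cover that is closed under intersections.
  The homotopy colimit of their singular complexes therefore maps quasi-isomorphically to that of~\(X_{\Sigma}\).
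  The toric projection from~\(X_{\sigma}\) to the algebraic torus with lattice~\(D_{\Sigma}(\sigma)\)
  is a natural homotopy equivalence. Finally, there is a natural weak equivalence from~\(BD_{\Sigma}(\sigma)\)
  to the singular simplicial set of this torus \cite[Lemma~3.3]{Franz:torprod}.
\end{proof}

\begin{lemma}
  \label{thm:tor}
  For smooth~\(X_{\Sigma}\), the algebras \(\HH^{*}(\Sigma;\kk)\) and~\(\Tor_{R}(\kk,\kk[\Sigma])\)
  are naturally isomorphic.
\end{lemma}

\begin{proof}
  Let \(\kk[\sigma]\) be the polynomial algebra on the dual of~\(N_{\sigma}\).
  The inclusion of~\(\ext(M\cap\sigma^{\perp})\otimes\kk\) into the Koszul complex~\(\ext M\otimes\kk[\sigma]\)
  is a natural quasi-isomorphism of dgas. The monomial basis shows that \(\sigma\mapsto\kk[\sigma]\)
  is dual to a free diagram in each degree. So its higher limits vanish, and its limit is \(\kk[\Sigma]\).
\end{proof}

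A \emph{resolution of length~\(\ell\)} of a diagram of lattices~\(D\) is a surjective quasi-isomorphism
\(P\to BD=D[1]\), where \(P\) is a complex of free diagrams concentrated in degrees~\(1\),~\dots,~\(\ell+1\).

\begin{proposition}
  \label{thm:depth}
  If \(\Sigma\) has depth at most~\(d\), then \(D_{\Sigma}\) has a resolution of length~\(d+1\).
\end{proposition}

\begin{proof}
  Let \(\sigma\in\Sigma\). For each split ray~\(v\) choose \(u_{v}\in M\) as in the definition.
  The remaining rays span the face~\(\sigma^{\circ}\) on which \(\sum u_{v}\) vanishes, and
  \begin{equation}
    \label{eq:core}
    N_{\sigma}=N_{\sigma^{\circ}}\oplus\bigoplus_{v\text{ split}}\Z\,x_{v}.
  \end{equation}
  A split ray of~\(\sigma^{\circ}\) would be split in~\(\sigma\), as one sees by correcting
  its linear form with the~\(u_{v}\). Hence \(\sigma^{\circ}\) is essential or zero.
  It contains every essential face of~\(\sigma\), because a split ray of~\(\sigma\)
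  is split in any face containing it.

  Consider the free diagram
  \begin{equation}
    F=\bigoplus_{v\in V}(\Z\,x_{v})_{\ge v}\oplus\bigoplus_{\tau\text{ essential}}(N_{\tau})_{\ge\tau}.
  \end{equation}
  The obvious map~\(F\to N_{\ge0}\) has cokernel~\(D_{\Sigma}\) by~\eqref{eq:core},
  and its kernel~\(K\) satisfies \(K(\sigma)=K(\sigma^{\circ})\) and \(K(0)=0\). Let
  \begin{equation}
    Q_{k}=\bigoplus_{\tau_{0}<\dots<\tau_{k}}K(\tau_{0})_{\ge\tau_{k}},
  \end{equation}
  with the bar differential, where all~\(\tau_{j}\) are essential.
  Then \(Q(\sigma)\) is the homotopy colimit of~\(K\) over the essential faces of~\(\sigma\).
  This poset has the greatest element~\(\sigma^{\circ}\), or it is empty and \(\sigma^{\circ}=0\).
  Thus \(Q\) is a free resolution of~\(K\). Since \(Q_{k}=0\) for~\(k\ge d\), the complex
  \(Q\to F\to N_{\ge0}\), shifted by~\(1\), has the required form.
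\end{proof}

\section{The main theorem}
\label{sec:main}

Let \(m\ge1\) be such that \(m!\) is invertible in~\(\Lambda\), and let \(P\to BD\) be
a resolution of a diagram of lattices. An \emph{\(m\)-logarithm} is a chain map~\(\lambda\)
for which the square
\begin{equation}
  \begin{tikzcd}
    P \arrow{d} \arrow{r}{\lambda} & J(D) \arrow{d} \\
    BD \arrow{r}{\log_{m}} & J(D)/J(D)^{m+1}
  \end{tikzcd}
\end{equation}
commutes. Together with~\eqref{eq:decalage} it yields the zigzag
\begin{equation}
  \label{eq:zigzag}
  \ext D\longrightarrow\Sym BD\longleftarrow\Sym P\stackrel{\bar\lambda}{\longrightarrow}C(D).
\end{equation}
All three maps are quasi-isomorphisms. For the second one this holds because \(P\to BD\)
is a homotopy equivalence at each~\(i\in I\). The third one is an algebra map
that induces the identity on~\(H_{1}=D\), hence on~\(\ext D\).

Now let \((\nu,f)\colon D'\to D\) be a morphism and \(P'\to BD'\) a resolution.
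By Lemma~\ref{thm:lift} we can lift \(Bf\) to a chain map~\(\tilde f\colon P'\to\nu^{*}P\).
The first two maps in~\eqref{eq:zigzag} then commute with those induced by \(f\) and~\(\tilde f\).
They also respect the diagonals, where \(P\) is primitive in~\(\Sym P\).
It remains to study~\(\bar\lambda\).

\begin{theorem}
  \label{thm:main}
  Assume that \(P\) and~\(P'\) have length at most~\(m\).
  \begin{enumroman}
  \item \label{it:exist} There are \(m\)-logarithms \(\lambda\) for~\(D\) and \(\lambda'\) for~\(D'\).
  \item \label{it:square} For any such choice there is a chain map~\(\kappa\colon P'\to\nu^{*}\Sym^{m+1}P\) making
    the following square commute up to homotopy.
    \begin{equation*}
      \begin{tikzcd}[column sep=large]
        \Sym P' \arrow{d}[left]{\bar\lambda'} \arrow{r}{\overline{\tilde f+\kappa}}
          & \nu^{*}\Sym P \arrow{d}{\bar\lambda} \\
        C(D') \arrow{r}{C(f)} & \nu^{*}C(D)
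      \end{tikzcd}
    \end{equation*}
    Any~\(\kappa\) with \(C(f)\,\lambda'-\lambda\,\tilde f\simeq\bar\lambda\,\kappa\) has this property.
  \item \label{it:strict} If \(P'\) has length at most~\(m-1\), then one can take \(\kappa=0\),
    and \(\bar\lambda'\) respects the diagonals up to homotopy.
  \end{enumroman}
\end{theorem}

\begin{proof}
  The complex~\(P\) vanishes above degree~\(m+1\), and \(J^{m+1}\) is \((m+1)\)-connective
  by Lemma~\ref{thm:J}. The cone of~\(J\to J/J^{m+1}\) is therefore \((m+2)\)-connective,
  and \ref{it:exist} follows from Lemma~\ref{thm:lift}.

  Both compositions in~\ref{it:square} are algebra maps. They are homotopic as soon as
  their restrictions to~\(P'\) are, which is the last claim of that part.
  Since \(\log_{m}\) is natural, the difference \(\delta=C(f)\,\lambda'-\lambda\,\tilde f\)
  takes values in~\(\nu^{*}J(D)^{m+1}\). In homology, \(\bar\lambda\colon\Sym^{m+1}P\to J(D)^{m+1}\)
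  is the inclusion of~\(\ext^{m+1}D\) into~\(\ext^{\ge m+1}D\).
  Its cone is \((m+2)\)-connective, so \(\delta\) lifts up to homotopy to a map~\(\kappa\).

  In the situation of~\ref{it:strict} the complex~\(P'\) vanishes above degree~\(m\),
  so that \(\delta\) is null-homotopic. To compare the diagonals, we have to consider
  the two algebra maps from~\(\Sym P'\) to the simplicial tensor product
  \(C(D')\otimes C(D')=C(D'\oplus D')\) that extend
  \begin{equation}
    \Delta\,\lambda'
    \qquad\text{and}\qquad
    \lambda'\otimes1+1\otimes\lambda'.
  \end{equation}
  These two maps agree modulo~\(J(D'\oplus D')^{m+1}\) because \(\log_{m}\) is additive and natural.
  By the same degree argument they are homotopic, and so are their extensions.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Naturality if \texorpdfstring{\((d+2)!\)}{(d+2)!} is invertible}

\begin{proof}[Proof of Theorem~\ref{thm:intro:main}, \ref{it:inv}\(\Rightarrow\)\ref{it:nat}]
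  Put \(m=d+2\) and \(\Lambda=\Z[1/m!]\). For every fan of depth at most~\(d\) we choose
  a resolution of~\(D_{\Sigma}\) of length~\(m-1\), using Proposition~\ref{thm:depth}, and an \(m\)-logarithm.
  We apply \(H^{*}(\hocolim(-);\kk)\) to~\eqref{eq:zigzag}. By Lemma~\ref{thm:hocolim} and~\eqref{eq:HH}
  the result is an isomorphism~\(\tilde\Psi_{\Sigma}\colon H^{*}(X_{\Sigma};\kk)\to\HH^{*}(\Sigma;\kk)\).
  It is multiplicative and natural by Theorem~\ref{thm:main}\,\ref{it:strict}.
\end{proof}

Taking the identity as the morphism shows that \(\tilde\Psi_{\Sigma}\) is independent of the choices made.

\begin{remark}
  \label{rem:variants}
  The argument gives a little more.
  All maps and homotopies are maps of diagrams, so they restrict to subfans.
  We therefore also get natural isomorphisms for the cohomology of~\(X_{\Sigma}\) relative to an open
  toric subvariety, compatible with the long exact sequences.
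  If only \((d+1)!\) is invertible, then Theorem~\ref{thm:main}\,\ref{it:exist} with~\(m=d+1\)
  still provides additive isomorphisms.
\end{remark}

\subsection{Smooth varieties and arbitrary coefficients}

We now take \(\Lambda=\Z\) and~\(m=1\), and we make Theorem~\ref{thm:main}\,\ref{it:square} explicit.
Divided powers of \(2\)-chains play a similar role in~\cite{Franz:2006},
where different choices of representative loops are compared.

Given vectors~\(z_{1}\),~\dots,~\(z_{k}\) and integers~\(a_{1}\),~\dots,~\(a_{k}\),
there is a \(2\)-chain~\(b\) over the lattice spanned by the~\(z_{j}\) such that
\begin{equation}
  \label{eq:staircase}
  d\,b=\sum_{j}a_{j}[z_{j}]-\Bigl[\sum_{j}a_{j}z_{j}\Bigr],
  \qquad
  \vol b=\sum_{i<j}a_{i}a_{j}\,z_{i}\wedge z_{j}.
\end{equation}
Indeed, take \(\sum_{j}[a_{1}z_{1}+\dots+a_{j-1}z_{j-1}\,|\,a_{j}z_{j}]\) and add for each~\(j\)
a chain in~\(C_{2}(\Z\,z_{j})\) with boundary~\(a_{j}[z_{j}]-[a_{j}z_{j}]\). The latter chains have volume zero.

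\begin{proof}[Proof of Theorem~\ref{thm:intro:smooth}]
  For a smooth fan we use the resolution with \(P_{1}=N_{\ge0}\),
  \(P_{2}=\bigoplus_{v}(\Z\,y_{v})_{\ge v}\) and \(d\,y_{v}=x_{v}\).
  For~\(x\in N\) we set \(\lambda(x)=\sum_{i}x^{i}[e_{i}]\). By~\eqref{eq:staircase} there is
  a chain~\(b(x)\) with boundary~\(\lambda(x)-[x]\) and volume~\(\omega(x)\).
  Since \([x_{v}]\) vanishes in~\(C(N/N_{v})\), we obtain a \(1\)-logarithm by putting \(\lambda(y_{v})=b(x_{v})\).

  Let \(\Ll(\sigma)\) be the tensor product of~\(\ext N\) and the divided power algebra
  on the~\(y_{v}\) with~\(v\le\sigma\), again with \(d\,y_{v}=x_{v}\).
  The shuffle product defines a map of dgas~\(\Ll\to\Sym P\).
  It is a quasi-isomorphism, as both sides have homology~\(\ext D_{\Sigma}\).
  Since \(\Ll\) consists of free diagrams, \(\colim\Ll\) is quasi-isomorphic to the chains on~\(X_{\Sigma}\).
  The pairing
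  \begin{equation}
    \label{eq:pairing}
    \pair{\alpha\otimes t^{\mu},\,x\,y^{[\mu']}}=(-1)^{|\mu|}\,\delta_{\mu\mu'}\,\pair{\alpha,x}
  \end{equation}
  identifies its \(\kk\)-dual with~\(\Kl_{\Sigma}\). This defines \(\Psi_{\Sigma}\).

  A toric morphism lifts to the map~\(\tilde f\) given by~\(A\) in degree~\(1\) and by
  \(\tilde f(y_{v'})=\sum_{v}a_{v}^{v'}y_{v}\) in degree~\(2\). We define \(h\colon P'\to\nu^{*}C(D_{\Sigma})\)
  by \(h(e'_{i})=-b(A\,e'_{i})\) and \(h(y_{v'})=0\). Then
  \(C(f)\,\lambda'-\lambda\,\tilde f-(d\,h+h\,d)\) vanishes on~\(P'_{1}\), and it sends \(y_{v'}\)
  to the image in~\(C(N/N_{\nu(v')})\) of the chain
  \begin{equation}
    z=A\,b'(x_{v'})+\sum_{i}x_{v'}^{i}\,b(A\,e'_{i})-\sum_{v}a_{v}^{v'}\,b(x_{v})\in C_{2}(N).
  \end{equation}
  We have \(d\,z=\sum_{v}a_{v}^{v'}[x_{v}]-[A\,x_{v'}]\). Let \(b\in C_{2}(N_{\nu(v')})\)
  be the chain with the same boundary provided by~\eqref{eq:staircase}. The cycle~\(z-b\) has the same image as~\(z\)
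  in~\(C(N/N_{\nu(v')})\). Its class in~\(H_{2}(C(N))=\ext^{2}N\) is \(\frac12\vol(z-b)\),
  which is the element~\(\kappa_{v'}\) from~\eqref{eq:kappa}. In particular, \(\kappa_{v'}\) is integral.

  Let \(\kappa\colon P'\to\nu^{*}\Sym^{2}P\) vanish on~\(P'_{1}\) and send \(y_{v'}\) to~\(\kappa_{v'}\).
  The cycles \(z-b\) and~\(\bar\lambda(\kappa_{v'})\) are homologous, and \(P'_{2}\) is free on the~\(y_{v'}\).
  Hence \(C(f)\,\lambda'-\lambda\,\tilde f\simeq\bar\lambda\,\kappa\).
  By Theorem~\ref{thm:main}\,\ref{it:square} the morphism is modelled by the algebra map extending~\(\tilde f+\kappa\).
  On~\(\Ll'\) this map is
  \begin{equation}
    x\,y^{[\mu]}\mapsto\sum_{\mu_{1}+\mu_{2}=\mu}(\kappa^{[\mu_{1}]}\wedge A\,x)\,(\tilde f\,y)^{[\mu_{2}]}.
  \end{equation}
  Transposing with respect to~\eqref{eq:pairing} gives the stated formula.
\end{proof}

\begin{example}
  For the diagonal of~\(X_{\Sigma}\) we order basis vectors and rays of the first factor
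  before those of the second, which we mark with a bar. Then \eqref{eq:kappa} becomes
  \begin{equation}
    \kappa_{v}=-\sum_{i}\binom{x_{v}^{i}}{2}\,e_{i}\wedge\bar e_{i}
    -\sum_{i>j}x_{v}^{i}\,x_{v}^{j}\,e_{i}\wedge\bar e_{j}.
  \end{equation}
  We recover the twisting terms~\(q_{ij}\) for the cup product found in~\cite{Franz:torprod}.
\end{example}

\begin{example}
  \label{ex:correction}
  For the power map~\(\phi_{r}\) we get \(\kappa_{v}=\binom{r}{2}\,\omega(x_{v})\).
  Take \(\kk=\Q\) and the fan in~\(\Z^{3}\) from~\cite[Ex.~6.2]{FranzFu}, whose maximal cones are
  the rays through~\(\pm(1,1,1)\). The classes
  \(b=[\alpha_{1}\alpha_{2}+\alpha_{2}\alpha_{3}-\alpha_{1}\alpha_{3}]\) and~\(c=[t_{v}]\)
  satisfy \(\phi_{r}^{*}\,b=r^{2}b-r(r-1)\,c\) and \(\phi_{r}^{*}\,c=r\,c\), in agreement with~\cite{FranzFu}.

  Now pass to~\(X_{\Sigma}\times X_{\Sigma}\) and write \(u=b_{1}c_{2}+c_{1}b_{2}\),
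  where the subscripts refer to the factors. The classes \(b_{1}b_{2}\),~\(u\) and~\(c_{1}c_{2}\) are linearly independent, and
  \begin{align}
    \label{eq:second-order}
    \phi_{r}^{*}(b_{1}b_{2})&=r^{4}\,b_{1}b_{2}-r^{3}(r-1)\,u+r^{2}(r-1)^{2}\,c_{1}c_{2}, \\
    \phi_{r}^{*}(u)&=r^{3}\,u-2\,r^{2}(r-1)\,c_{1}c_{2}.
  \end{align}
  The map in~\cite[Thm.~1.4]{FranzFu}, which is spelled out for power maps in~\cite[Ex.~7.6]{FranzFu},
  gives the same two formulas except that the last term of~\eqref{eq:second-order} is absent.
  Applying it twice to~\(b_{1}b_{2}\) with~\(r=2\) produces the term~\(64\,c_{1}c_{2}\),
  whereas applying it once with~\(r=4\) produces no such term. This contradicts \(\phi_{2}\,\phi_{2}=\phi_{4}\).
  The discrepancy appears to originate in the proof of~\cite[Lemma~4.3]{FranzFu}.
  There the recursion for the homotopy is applied to~\(x_{i}\,d(a\,y)\), although \(d(a\,y)\)
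  may involve generators~\(x_{j}\) with~\(j\ge i\).
\end{example}

\section{Power maps}
\label{sec:power}

\begin{theorem}
  \label{thm:power}
  For every prime~\(p\) there are a toric variety~\(X\) of depth at most~\(p-2\),
  a positive integer~\(s\equiv1\pmod p\) and classes~\(\theta\in H^{*}(X;\Z)\) and~\(\xi\in H_{*}(X;\Z)\)
  such that \(\pair{\phi_{s}^{*}\,\theta-\theta,\xi}\) is not divisible by~\(p\).
\end{theorem}

This implies \ref{it:power}\(\Rightarrow\)\ref{it:inv} in Theorem~\ref{thm:intro:main}.
Let \(p\le d+2\) be a prime. Since \(\phi_{s}\) acts on~\(\HH^{*}(\Sigma;\kk)\) by powers of~\(s\),
condition~\ref{it:power} forces \(\phi_{s}^{*}\,\theta-\theta\) to become divisible by~\(p\) in~\(H^{*}(X;\kk)\).
Evaluating on~\(\xi\), we find an integer prime to~\(p\) in the ideal~\(p\,\kk\). Hence \(p\) is invertible in~\(\kk\).

From now on we put \(\Lambda=\Z_{(p)}\) and~\(m=p-1\). To a diagram of lattices~\(D\) on~\(I\) we associate
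the contravariant functor~\(G_{D}=\Hom(\ext^{p}D,\Z)\) and the map
\begin{equation}
  \ev\colon H_{p}\bigl(\BB(G_{D},I,J(D))\bigr)\to\Lambda
\end{equation}
induced by \(g\otimes c\mapsto g(\vol c)\) on~\(G_{D}\otimes_{I}J(D)\).
We call \(D\) \emph{obstructed} if \(\ev\) is surjective.
We will construct an obstructed diagram from an explicit chain, realize it by a fan of depth at most~\(p-2\)
and then enlarge this fan so that the obstruction shows up in cohomology.

\subsection{A chain on a torus of dimension \texorpdfstring{\(2p-1\)}{2p-1}}

Let \(N\) have the basis~\(e_{-m}\),~\dots,~\(e_{m}\). For a set~\(U\) of indices,
\(\pr_{U}\) denotes the projection onto the span of the~\(e_{i}\) with~\(i\in U\).
We identify \(\ext^{2m+1}N\) with~\(\Z\), so that \(\ext^{m}N\) is the dual of~\(\ext^{p}N\).
For permutations~\(\pi\),~\(\rho\) of~\(\{1,\dots,m\}\) we consider the simplex
\(E_{\pi\rho}=[x_{1}|\dots|x_{m}]\) with
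\begin{equation}
  x_{1}=e_{-\pi(1)}+e_{0}+e_{\rho(1)},
  \qquad
  x_{k}=e_{-\pi(k)}+e_{\rho(k)}\quad\text{for~\(k\ge2\).}
\end{equation}
Summing over all \(U\),~\(\pi\) and~\(\rho\), we define
\begin{equation}
  \label{eq:z}
  z=\sum(-1)^{|U|}\sgn(\pi\rho)\,\vol(\pr_{U}E_{\pi\rho})\otimes\pr_{U}E_{\pi\rho}\in\ext^{m}N\otimes C_{m}(N).
\end{equation}

\begin{lemma}
  \label{thm:chain}
  We have \(z=(1\otimes d)\,c\) for some~\(c=\sum_{j}g_{j}\otimes c_{j}\in\ext^{m}N\otimes C_{p}(N)\),
  and \(\sum_{j}g_{j}\wedge\vol c_{j}\) is a unit in~\(\Lambda\).
\end{lemma}

\begin{proof}
  We first check that \(z\) is a cycle. The face merging \(x_{k}\) and~\(x_{k+1}\)
  does not change if we swap \(\pi(k)\) with~\(\pi(k+1)\) or \(\rho(k)\) with~\(\rho(k+1)\).
  In the coefficient we can write \(x_{k}\wedge x_{k+1}=(x_{k}+x_{k+1})\wedge x_{k+1}\),
  and the signed sum of the four possible vectors~\(x_{k+1}\) is zero. So the inner faces cancel.
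  An outer face omits a vector~\(x\in\{x_{1},x_{m}\}\). It does not depend on the intersection of~\(U\)
  with the support of~\(x\), and its coefficient is linear in~\(\pr_{U}x\). The support has at least two elements,
  so the alternating sum over this intersection vanishes.

  Next we apply \(1\otimes\vol\) to~\(z\). The operator \(\sum_{U}(-1)^{|U|}\pr_{U}\otimes\pr_{U}\)
  is zero on~\(\ext^{m}N\otimes\ext^{m}N\), since a basis element involves at most \(2m\) of the \(2m+1\)~indices.
  As \(\vol\) is injective in homology, \(z\) is a boundary.

  For~\(g\in\ext^{m}N\) and~\(y\in N\) put
  \(\Theta(g,y)=\sum_{i}y^{i}\,\pr_{<i}(g)\wedge e_{i}\), and define
  \begin{equation}
    h\,[x_{1}|\dots|x_{m}]=\Theta\Bigl(x_{1}\wedge\dots\wedge x_{m},\sum_{k}k\,x_{k}\Bigr).
  \end{equation}
  We claim that \(h\,d\equiv(-1)^{p}\vol\pmod p\) on~\(C_{p}(N)\).
  Given a simplex~\(E=[x_{1}|\dots|x_{p}]\), let \(w_{k}\) be the wedge product of its entries with \(x_{k}\) omitted,
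  and let \(w_{0}=w_{p+1}=0\). For~\(0\le j\le p\), the value of~\(h\) on the \(j\)-th face is congruent
  to~\(\Theta(w_{j}+w_{j+1},y_{j})\), where \(y_{j}=\sum_{k}(k-1)\,x_{k}+\sum_{k\le j}x_{k}\).
  (The reduction modulo~\(p\) is only needed for~\(j=p\).) Therefore
  \begin{equation}
    h(d\,E)\equiv\sum_{k=1}^{p}(-1)^{k}\,\Theta(w_{k},y_{k}-y_{k-1})
    =\sum_{k=1}^{p}(-1)^{k}\,\Theta(w_{k},x_{k})=(-1)^{p}\vol E.
  \end{equation}
  The last step is the Laplace expansion of each minor along its largest index.

  Up to sign, the number in question is hence congruent to the result of applying
  \(g\otimes E\mapsto g\wedge h(E)\) to~\(z\). Only the full index set~\(U\) contributes
  to the top exterior power. Let \(g=\vol E_{\pi\rho}\). For~\(k\ge2\) we have \(g\wedge\Theta(g,x_{k})=0\),
  because each term contains three vectors from the same coordinate plane.
  Of the three terms of~\(g\wedge\Theta(g,x_{1})\), the one for~\(i=-\pi(1)\) vanishes since \(\pr_{<i}x_{1}=0\).
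  The one for~\(i=\rho(1)\) vanishes since \(x_{1}=\pr_{<i}x_{1}+e_{i}\). The one for~\(i=0\) is
  \begin{equation}
    e_{\rho(1)}\wedge\dots\wedge e_{\rho(m)}\wedge e_{-\pi(1)}\wedge\dots\wedge e_{-\pi(m)}\wedge e_{0}
    =\pm\sgn(\pi\rho),
  \end{equation}
  with a sign independent of \(\pi\) and~\(\rho\). The total is \(\pm(m!)^{2}\), which is prime to~\(p\).
\end{proof}

\subsection{An obstructed fan}

Let \(\VV\subset N\) be the set of non-zero vectors with coordinates \(0\) and~\(1\).
Call a simplex~\(E=[x_{1}|\dots|x_{k}]\) with~\(1\le k\le m\) \emph{admissible}
if its entries lie in~\(\VV\) and have disjoint supports. In this case we put
\begin{equation}
  S(E)=\{\,x_{i}+x_{i+1}+\dots+x_{j}\mid i\le j\,\}\subset\VV.
\end{equation}
Let \(\II\) be the poset of all subsets of these sets~\(S(E)\).
A family of vectors is \emph{unimodular} if each subfamily spans a direct summand.
Every~\(S\in\II\) is unimodular, because the~\(x_{i}\) are part of a basis and interval matrices are totally unimodular.
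So \(D(S)=N/\pair{S}\) is a diagram of lattices on~\(\II\).
We write \(\nul S=|S|-\rk\pair{S}\) for the nullity and set
\(\II_{0}=\{\,S\in\II\mid\nul S\le p-2\,\}\). This poset is closed under taking subsets.

\begin{lemma}
  \label{thm:obstructed}
  The restriction of~\(D\) to~\(\II_{0}\) is obstructed.
\end{lemma}

\begin{proof}
  We begin with~\(D\) itself. Let \(Q(S)\subset J(N)\) be the subcomplex spanned by
  the admissible simplices~\(E\) with~\(S(E)\subset S\). It maps to zero in~\(J(D(S))\).
  We thus get a map to~\(J(D)\) from the cone of~\(Q\to J(N)_{\ge\emptyset}\), which is a complex of free diagrams.
  The tensor product of this cone with~\(G_{D}\) over~\(\II\) is the cone of the inclusion
  \begin{equation}
    \bigoplus_{E\text{ admissible}}G_{D}(S(E))\otimes E\hookrightarrow\ext^{m}N\otimes J(N).
  \end{equation}
  The chain~\(z\) lies in the left-hand side: the simplices in~\eqref{eq:z} with non-zero coefficient are admissible,
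  and the linear form~\(\vol E\wedge-\) factors through~\(\ext^{p}D(S(E))\).
  By Lemma~\ref{thm:chain}, the pair formed by \(z\) and~\(c\) defines a homology class on which \(\ev\) is a unit.

  For a unimodular family~\(S\) in a lattice~\(L\), let \(T(L,S)\) be the total cofibre
  of the cube~\(S'\mapsto J(L/\pair{S'})\), where \(S'\subset S\). We claim that it is
  \((\nul S+2)\)-connective if \(S\ne\emptyset\). If \(S\) contains a zero vector, then \(T(L,S)\) is acyclic.
  If \(S=\{x\}\) with~\(x\ne0\), then the claim holds because \(J(L)\to J(L/\Z x)\) is surjective in homology.
  Otherwise we pick \(x\in S\) and use the cofibre sequence
  \begin{equation}
    T(L,S\setminus x)\to T(L/\Z x,S\setminus x)\to T(L,S).
  \end{equation}
  Both smaller families are unimodular. The first has nullity at least~\(\nul S-1\)
  and the second has nullity~\(\nul S\), so the claim follows by induction.

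  We can pass from~\(\II_{0}\) to~\(\II\) by adding maximal elements of nullity at least~\(p-1\), one at a time.
  At each step the quotient~\eqref{eq:attach} is quasi-isomorphic to~\(G_{D}(S)\otimes T(N,S)\), which is \((p+1)\)-connective.
  The induced map on~\(H_{p}\) is therefore surjective, and our class comes from~\(\II_{0}\).
\end{proof}

To obtain a fan we use the Lawrence construction, compare~\cite{HauselSturmfels}.

\begin{proposition}
  \label{thm:fan}
  There is a fan~\(\Sigma\) of depth at most~\(p-2\) such that \(D_{\Sigma}\) is obstructed.
\end{proposition}

\begin{proof}
  Let \((f_{x})\) be the canonical basis of~\(\Z^{\VV}\). For~\(S\subset\VV\), let \(\sigma_{S}\) be the cone
  in~\((N\oplus\Z^{\VV})\otimes\R\) spanned by the vectors \(f_{x}\) and~\(f_{x}+x\) with~\(x\in S\).
  The linear form~\(\sum_{x\notin S}f_{x}^{*}\) exhibits it as a face of the pointed cone~\(\sigma_{\VV}\).
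  In particular, all these generators are primitive vectors on rays.
  Let \(\Sigma\) consist of all faces of the cones~\(\sigma_{S}\) with~\(S\in\II_{0}\).

  We have \(D_{\Sigma}(\sigma_{S})=D(S)\oplus\Z^{\VV\setminus S}\) as diagrams on~\(\II_{0}\).
  The inclusion of the first summand and the projection onto it induce a map
  \begin{equation}
    \BB(G_{D},\II_{0},J(D))\to\BB(G_{D_{\Sigma}},\Sigma,J(D_{\Sigma}))
  \end{equation}
  that commutes with~\(\ev\). So \(D_{\Sigma}\) is obstructed by Lemma~\ref{thm:obstructed}.

  If a cone of~\(\Sigma\) contains exactly one of \(f_{x}\) and~\(f_{x}+x\), then \(f_{x}^{*}\) shows that this ray is split.
  Every essential cone is hence of the form~\(\sigma_{S}\) with~\(\emptyset\ne S\in\II_{0}\).
  Suppose that some~\(x\in S\) were not in the rational span of~\(S\setminus x\). By unimodularity some integral linear form on~\(N\)
  would be \(1\) on~\(x\) and zero on~\(S\setminus x\), and the ray through~\(f_{x}+x\) would be split.
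  It follows that each proper subset of~\(S\), including the empty one, has smaller nullity than~\(S\).
  Along a chain of essential cones the nullity thus increases strictly within the range~\(1\),~\dots,~\(p-2\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

Let \(\Sigma\) be as in Proposition~\ref{thm:fan}. We abbreviate \(D=D_{\Sigma}\), \(G=G_{D}\)
and \(Y=\BB(G,\Sigma,J(D))\). Let \(\psi_{r}\) be the endomorphism of~\(J(D)\) induced by multiplication by~\(r\) on~\(D\).
It acts on bar constructions through the last argument only.

\subsubsection*{The action on~\(Y\)}

Choose \(\xi_{0}\in H_{p}(Y)\) with~\(\ev(\xi_{0})=1\).
By Proposition~\ref{thm:depth} and Theorem~\ref{thm:main}\,\ref{it:exist} there is an \(m\)-logarithm for~\(D\).
The zigzag~\eqref{eq:zigzag}, followed by the projection to~\(\ext^{p}D\) and the pairing with~\(G\),
defines a class~\(\theta_{0}\in H^{p}(Y;\Lambda)\). On the image of
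\begin{equation}
  \label{eq:top}
  H_{p}\bigl(\BB(G,\Sigma,J(D)^{p})\bigr)=G\otimes_{\Sigma}\ext^{p}D
\end{equation}
we have \(\ev=p!\,\theta_{0}\), because \(\vol\) induces multiplication by~\(p!\) in homology.

Let \(r>0\) be a primitive root modulo~\(p^{2}\) and put \(s=r^{p-1}\).
By~\eqref{eq:gr} the operator \(\Pi=\prod_{q=1}^{p-1}(\psi_{r}-r^{q})\) maps \(J(D)\) into~\(J(D)^{p}\),
so that \(\Pi\,\xi_{0}\) comes from~\eqref{eq:top}. Since \(\ev\circ\psi_{r}=r^{p}\ev\), we obtain
\begin{equation}
  \pair{\theta_{0},\Pi\,\xi_{0}}=\frac{1}{p!}\prod_{q=1}^{p-1}(r^{p}-r^{q}).
\end{equation}
The factor for~\(q=1\) is divisible by~\(p\) exactly once, and the other factors are prime to~\(p\).
Moreover, \(\Pi\equiv\psi_{r}^{p-1}-1=\psi_{s}-1\pmod p\). We conclude that
\begin{equation}
  \label{eq:unit}
  \pair{\theta_{0},(\psi_{s}-1)\,\xi_{0}}\not\equiv0\pmod p.
\end{equation}

\subsubsection*{Replacing \(G\) by a diagram of tori}

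Let \(\hat Y=\BB(J(G),\Sigma,J(D))\). The projection
\begin{equation}
  J(G)\to J(G)/J(G)^{p}\to J(G)/J(G)^{2}=G[1]
\end{equation}
induces a map~\(\hat Y\to Y[1]\) commuting with~\(\psi_{s}\). It is surjective on~\(H_{p+1}\).
For the first arrow this holds because \(\BB(J(G)^{p},\Sigma,J(D))\) is \((p+1)\)-connective,
and the second arrow has the section~\(\log_{p-1}\).
Lifting \(\xi_{0}\) and pulling back~\(\theta_{0}\), we get classes for~\(\hat Y\) that again satisfy~\eqref{eq:unit}.

\subsubsection*{Realizing \(\hat Y\)}

The last step is modelled on Hochster's decomposition for moment-angle complexes, see~\cite[Ch.~4]{BuchstaberPanov}.
Each~\(G(\sigma)\) is a direct summand of~\(G(0)\) and defines a subtorus~\(Z_{\sigma}\)
of the compact torus~\(Z_{0}=G(0)\otimes\R/\Z\). These subtori shrink as \(\sigma\) grows.
We triangulate \(Z_{0}\) so that all of them are subcomplexes, and we let \(W\) be the set of vertices.
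As in Lemma~\ref{thm:hocolim}, the reduced simplicial chains~\(\tilde C(Z_{\sigma})\) are naturally
quasi-isomorphic to~\(J(G(\sigma))\).

Let \(\hat\Sigma\) be the fan of all cones~\((\sigma,\eta)=\sigma\times\R_{\ge0}^{\eta}\), where \(\sigma\in\Sigma\)
and \(\eta\subset W\) is a possibly empty simplex of~\(Z_{\sigma}\). Its lattice is that of~\(\Sigma\) plus~\(\Z^{W}\).
The new rays are split, so \(X=X_{\hat\Sigma}\) has depth at most~\(p-2\).
We have \(D_{\hat\Sigma}(\sigma,\eta)=D(\sigma)\oplus\Z^{W\setminus\eta}\).
By the Eilenberg--Zilber theorem and the natural quasi-isomorphism \(C(\Z)\to\Lambda\oplus\Lambda[1]\),
the diagram~\(C(D_{\hat\Sigma})\) is quasi-isomorphic to
\begin{equation}
  (\sigma,\eta)\mapsto\bigl(\Lambda\oplus J(D(\sigma))\bigr)\otimes\ext\,\Z^{W\setminus\eta},
\end{equation}
compatibly with power maps. Taking exterior degree~\(|W|\), we find a direct summand~\(F[\,|W|\,]\),
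where \(F(\sigma,\emptyset)=J(D(\sigma))\) and \(F(\sigma,\eta)=0\) for~\(\eta\ne\emptyset\).
The power map~\(\phi_{s}\) acts on it as~\(s^{|W|}\,\psi_{s}\).

In other words, \(F\) is the extension by zero of~\(J(D)\) from~\(\Sigma\) to~\(\hat\Sigma\).
The extension by zero of a free diagram~\(\Lambda_{\ge\sigma}\) has the free resolution
\(\bigoplus_{\eta\in Z_{\sigma}}\Lambda_{\ge(\sigma,\eta)}[\,|\eta|\,]\) with the simplicial boundary as differential.
Indeed, its value at~\((\sigma',\eta')\) with~\(\sigma'\ge\sigma\) is the shifted augmented chain complex of the simplex~\(\eta'\).
This resolution is natural in~\(\sigma\), and its colimit is~\(\tilde C(Z_{\sigma})[1]\).
Applying this to the bar resolution of~\(J(D)\), we get quasi-isomorphisms
\begin{equation}
  \hocolim F\simeq\BB\bigl(\tilde C(Z),\Sigma,J(D)\bigr)[1]\simeq\hat Y[1]
\end{equation}
that commute with~\(\psi_{s}\).

By Lemma~\ref{thm:hocolim}, a shift of~\(\hat Y\) is therefore a direct summand of the chains on~\(X\),
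up to quasi-isomorphism, and \(\phi_{s}\) acts on it as~\(s^{|W|}\psi_{s}\equiv\psi_{s}\pmod p\).
Now \eqref{eq:unit} provides classes \(\theta\) and~\(\xi\) as required, with coefficients in~\(\Z_{(p)}\).
Multiplying them by integers prime to~\(p\) makes them integral. \qed

\end{document}
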